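\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RT}{{\mathbb{R}^3}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tF}{\widetilde F}
\newcommand{\tg}{\widetilde g}
\newcommand{\tP}{\widetilde\Phi}
\newcommand{\sca}{\mathrm{sc}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Schr\"odinger-Bopp-Podolsky dynamics]{On the nonlinear Schr\"odinger-Bopp-Podolsky and Schr\"odinger-Poisson flows: resolution into radiation and a compact core}
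\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the long-time behaviour of radial solutions in $\R^3$ of
\[
\begin{cases}
i\partial_t u+\Delta u-q^2\phi u+|u|^{p-2}u=0\\
-\Delta\phi+a^2\Delta^2\phi=4\pi|u|^2
\end{cases}
\]
with $a\ge0$, $q\ne0$ and $p\in(3,6)$. We prove that every solution which stays bounded in $H^1$ is the sum of a modified free wave and of a remainder which converges in $H^1$ to a compact invariant set. No smallness and no spatial decay are assumed, and for $p<10/3$ all radial data of finite energy and charge are covered. The main step shows that the electrostatic repulsion excludes charge spreading at a sublinear rate. For $p>10/3$ we deduce that the radial ground state of the zero mass system gives a sharp scattering threshold, independent of the charge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In the electrodynamics of Bopp \cite{B} and Podolsky \cite{P}, a point charge generates the potential
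\[
\K(x):=\frac{1-e^{-|x|/a}}{|x|},\qquad a>0,
\]
which is bounded near the charge and has a Coulomb tail. We include the Maxwell theory by setting $\K(x):=1/|x|$ for $a=0$. Coupling this potential with a Schr\"odinger field, as d'Avenia and Siciliano \cite{DS} did for standing waves, gives
\begin{equation}\tag{$\mathcal P$}\label{P}
\begin{cases}
i\partial_t u+\Delta u-q^2\phi u+|u|^{p-2}u=0,\\
-\Delta\phi+a^2\Delta^2\phi=4\pi|u|^2,
\end{cases}
\quad\text{in }\R\times\RT .
\end{equation}
The second equation is solved by $\phi=\phi_u:=\K*|u|^2$. For $a=0$, \eqref{P} is the Schr\"odinger-Poisson-Slater equation.

Much is known about the standing waves of \eqref{P}. Those of frequency zero solve the {\em zero mass} problem
\begin{equation}\tag{$\mathcal P_0$}\label{P0}
-\Delta u+q^2\phi_u u=|u|^{p-2}u\qquad\text{in }\RT .
\end{equation}
It was studied for $a=0$ by Ruiz \cite{R} and by Ianni and Ruiz \cite{IR}. For $a>0$, Caponio, d'Avenia, Pomponio, Siciliano and Yang \cite{CDPSY} developed the functional setting and found a nontrivial solution for every $p\in(3,6)$.

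One reason for studying such solutions is the expectation that a general solution eventually splits into localized states and radiation. For \eqref{P}, the asymptotic results we know of concern situations in which only radiation is present. Small localized data scatter with a logarithmic phase correction: see Hayashi and Naumkin \cite{HN} for the Hartree equation and Van Hoose \cite{VH} for the Bopp-Podolsky kernel. For $a=0$ and without the power term, Xie \cite{X} recently proved modified scattering for all $H^1$ data of finite variance. With the power term, $a=0$ and $p>10/3$, Bellazzini, Jeanjean and Luo \cite{BJL} proved global existence in a potential well and the instability of ground states.

For large solutions of a focusing equation there is an obstacle already when $q=0$. Tao \cite{T07} showed that in dimension at least five, for intercritical powers, bounded radial solutions approach a compact invariant set once a free wave is subtracted. In dimension three, the decompositions of Tao \cite{T04} and of Liu and Soffer \cite{LS} leave room for a {\em weakly localized} part, whose charge may escape to infinity at a sublinear rate. For suitable time-dependent potentials such spreading does occur \cite{SW}.

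We show that it does not occur for \eqref{P}, in the whole range of exponents of \cite{CDPSY}. The flow conserves the charge $\|u\|_2^2$ and the energy
\[
I(u):=\frac12\|\nabla u\|_2^2+\frac{q^2}4\int_\RT\phi_u|u|^2dx-\frac1p\|u\|_p^p .
\]
Given a solution $u$ on $[0,+\infty)$, we define the phase
\[
S(t,\xi):=q^2\int_1^t\phi_{u(s)}(2s\xi)\,ds .
\]
Our main result is the following.

\begin{thm}\label{main}
Let $a\ge0$, $q\ne0$, $p\in(3,6)$, and let $u\in C([0,+\infty);H^1(\RT))$ be a radial solution of \eqref{P} with $\sup_{t\ge0}\|u(t)\|_{H^1}<+\infty$. There is a unique radial $u_+\in H^1(\RT)$ such that, setting
\[
u_\out(t):=e^{it\Delta}e^{-iS(t,-i\nabla)}u_+,
\]
the set $\{u(t)-u_\out(t):t\ge1\}$ is relatively compact in $H^1(\RT)$. The set $\Omega$ of its limit points as $t\to+\infty$ is compact, connected, and invariant under the flow of \eqref{P} for all real times, and
\[
\lim_{t\to+\infty}\dist_{H^1}\big(u(t)-u_\out(t),\Omega\big)=0 .
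\]
Moreover, for every $v\in\Omega$ and $\xi\neq0$,
\begin{gather}
\|u(0)\|_2^2=\|u_+\|_2^2+\|v\|_2^2,\qquad I(u(0))=\tfrac12\|\nabla u_+\|_2^2+I(v),\label{split}\\
\lim_{t\to+\infty}\frac{S(t,\xi)}{\log t}=\frac{q^2}2\left(\frac{\|v\|_2^2}{|\xi|}+\int_\RT\frac{|\widehat u_+(\xi')|^2}{|\xi-\xi'|}d\xi'\right).\label{phase}
\end{gather}
\end{thm}

\begin{rem}
If $p<10/3$, the conservation laws and the Gagliardo-Nirenberg inequality bound every solution in $H^1$, so the theorem applies to all radial $H^1$ data. The theorem is the compact attractor form of soliton resolution. We do not prove that $\Omega$ consists of standing waves, and we do not treat nonradial solutions.
\end{rem}

Our second result identifies the least energy of a nonzero core. Let $\K_1(x):=-x\cdot\nabla\K(x)$ and
\begin{gather*}
P(u):=\|\nabla u\|_2^2+\frac{q^2}4\int_\RT(\K_1*|u|^2)|u|^2dx-\frac{3(p-2)}{2p}\|u\|_p^p,\\
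d(c):=\inf\big\{I(v):v\in H^1_r(\RT),\ 0<\|v\|_2^2\le c,\ P(v)=0\big\}.
\end{gather*}
As in \cite{CDPSY,R}, $\E_r$ is the space of real radial $u\in D^{1,2}(\RT)$ with $\int\phi_uu^2<+\infty$.

\begin{thm}\label{threshold}
Let $a\ge0$, $q\ne0$ and $p\in(10/3,6)$.
\begin{enumerate}
\item[(i)] Among the nontrivial solutions of \eqref{P0} in $\E_r$ there is one, $Q$, of least energy. It belongs to $H^1(\RT)$, and $d(c)\ge I(Q)>0$ for all $c>0$, with equality for $c\ge\|Q\|_2^2$.
\item[(ii)] Let $u(0)\in H^1_r(\RT)\setminus\{0\}$ satisfy $I(u(0))<d(\|u(0)\|_2^2)$. If $P(u(0))>0$, the solution is global and bounded in $H^1$, and $\|u(t)-u_\out(t)\|_{H^1}\to0$ as $t\to+\infty$. If $P(u(0))<0$, it is unbounded in $H^1$ for positive times.
\end{enumerate}
\end{thm}

Thus radial data with $P\ge0$ and $I<I(Q)$ scatter, whatever their charge, and the static solution $Q$ shows that this level is optimal. Part (ii) also gives the asymptotics of the radial global solutions found in \cite{BJL}.

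To prove Theorem \ref{main} we regard $u$ as a solution of a linear equation with a time-dependent potential, and we follow incoming and outgoing wave packets. This is the method of Enss \cite{E}; see \cite{KY,DG} for time-dependent long-range potentials and \cite{T04} for the nonlinear setting. The difficulty lies in the packets of almost zero velocity, which no conserved linear energy allows us to discard.

At distance $R$, the Coulomb force gives such a packet a momentum $R^{-1/2}$ in a time $R^{3/2}$. Meanwhile the power term acts as a rough potential $g$ of size $R^{2-p}$, which Duhamel's formula shows to be negligible only if $p>7/2$. We use instead the bilinear virial identity of Planchon and Vega \cite{PV}. It yields that, on the line, $g$ hardly affects momenta much larger than $\iint g^2dr\,dt$. In our case this integral is at most of order $R^{3/2+2(2-p)}$, which is smaller than $R^{-1/2}$ precisely when $p>3$. Finally, the repelling charge belongs to the solution itself and may move away. A concentration-compactness argument deals with this.

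In Section \ref{Se2} we decompose the potential. Section \ref{Se3} contains the momentum estimates on the line, which we apply to fast and slow packets in Section \ref{Se4}. Theorems \ref{main} and \ref{threshold} are proved in Sections \ref{Se5} and \ref{Se6}.

The following conventions are in force.
\begin{itemize}
\item $\|\cdot\|$ is the $L^2$ norm or the operator norm, the Fourier transform is unitary, and $D=-i\partial$ on the line. The subscript $r$ on a space indicates radial functions.
\item Constants may depend on $a,q,p$ and $\sup_t\|u(t)\|_{H^1}$. Further dependence is shown by subscripts.
\item $\delta:=\min\{p-3,1/10\}$, $\alpha:=\delta/60$, $A:=2^{14}$, $k_R:=R^{-1/2-\alpha}$, and $2^\N R:=\{R,2R,4R,\dots\}$.
\item $\theta$ is smooth and nondecreasing, with $\theta=0$ on $(-\infty,1]$ and $\theta=1$ on $[2,+\infty)$. We set $\beta(s):=\theta(s)-\theta(s/2)$, so $\supp\beta\subset[1,4]$.
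\end{itemize}

\section{The effective potential}\label{Se2}

We recall the Cauchy theory from \cite[Chapter 4]{C}. Problem \eqref{P} is locally well posed in $H^1$, with uniqueness among weak solutions bounded in $H^1$, and a solution exists as long as its $H^1$ norm is bounded. Until the end of Section \ref{Se5}, $u$ is as in Theorem \ref{main}. Since $p<6$, the Strichartz estimates on short intervals give $\eta\in(0,1)$ such that
\begin{equation}\label{short}
\|u(t+s)-e^{is\Delta}u(t)\|_{H^1}\le C|s|^\eta\qquad\text{for }|s|\le1,\quad t,\,t+s\ge0 .
\end{equation}

The real potential $W:=q^2\phi_u-|u|^{p-2}$ is bounded in $L^\infty+L^{p/(p-2)}$, and $p/(p-2)>3/2$. By \cite{Y}, $-\Delta+W(t)$ generates a unitary propagator $U(t,s)$ on $L^2(\RT)$, for which Duhamel's formula holds. The map $u\mapsto\psi:=\sqrt{4\pi}\,ru$ identifies $L^2_r(\RT)$ with $L^2(\R_+)$ and $H^1_r(\RT)$ with $H^1_0(\R_+)$, and
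\begin{equation}\label{lin}
i\partial_t\psi+\partial_r^2\psi=W\psi .
\end{equation}
We extend functions on $\R_+$ by zero, and let $U(t,s)$ vanish on $L^2(\R_-)$. The charge inside the ball of radius $r$ is
\[
m(t,r):=\int_0^r|\psi(t,r')|^2dr' .
\]

\begin{lem}\label{pot}
For $t\ge0$ and $r\ge1$ we can write $W=\Phi+g$, where $|q^2\phi_u-\Phi|\le Cr^{-7/5}$ and, with $F:=-\partial_r\Phi$ and some $c_0>0$,
\[
c_0\frac{m(t,r)}{r^2}\le F\le\frac C{r^2},\qquad|\partial_rF|\le Cr^{-13/5},\qquad\|g(t)\|_{H^1(R,+\infty)}\le CR^{-1-\delta}\quad(R\ge1).
\]
\end{lem}

\begin{proof}
We have $\K=|\cdot|^{-1}*Y$, where $Y$ is the probability density $e^{-|x|/a}/(4\pi a^2|x|)$ if $a>0$ (see \cite[Section 2]{CDPSY}) and the Dirac mass if $a=0$. By Newton's theorem,
\begin{equation}\label{newton}
-\partial_r\phi_u=\frac{m_a(t,r)}{r^2},\qquad m_a(t,r):=\int_{|x|<r}Y*|u|^2dx .
\end{equation}
The function $m_a$ is bounded and nondecreasing in $r$. For $r\ge1$, every point of the ball of radius $r$ lies in a unit ball contained in it, so $m_a\ge cm$.

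Let $\varrho\in C_c^\infty(-\frac12,\frac12)$ be an even probability density, and set
\[
\Phi(t,r):=q^2\int\phi_u(t,r+sr^{3/5})\varrho(s)\,ds .
\]
The bounds on $F$ follow from \eqref{newton}; for the lower one we keep only $s>0$. For $\partial_rF$, we take $r+sr^{3/5}$ as integration variable in the formula for $F$ and differentiate the kernel, which gains a factor $r^{-3/5}$.

Since $\varrho$ is even, $|q^2\phi_u-\Phi|$ is at most $Cr^{3/5}$ times the oscillation of $\partial_r\phi_u$ on the averaging interval. Thus
\[
|q^2\phi_u-\Phi|\le Cr^{-7/5}\big(m_a(t,r+r^{3/5})-m_a(t,r-r^{3/5})+r^{-2/5}\big).
\]
On $(R,2R)$ this function is $O(R^{-7/5})$ in $L^\infty$ and $O(R^{-4/5})$ in $L^1$, hence $O(R^{-11/10})$ in $L^2$. The derivative of $q^2\phi_u-\Phi$ is $O(r^{-2})$. Finally, $|u|^{p-2}=cr^{2-p}|\psi|^{p-2}$, and $|\psi|^{p-2}$ is bounded in $H^1(\R_+)$ because $p>3$.
\end{proof}

Define unitary operators on $L^2(\R_+)$ by
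\[
(\mathcal T(t)w)(r):=(2it)^{-1/2}e^{ir^2/4t-iS(t,r/2t)}\,w(r/2t).
\]
Let $\mathcal H_\sca$ be the closed subspace of those $f\in L^2(\R_+)$ for which $\mathcal T(t)^{-1}U(t,0)f$ converges in $L^2$ as $t\to+\infty$. Projecting $\psi(0)$ orthogonally, we write
\[
\psi(t)=\psi_\sca(t)+b(t),\qquad\psi_\sca(0)\in\mathcal H_\sca,\quad b(0)\perp\mathcal H_\sca,
\]
where both terms evolve by $U$. The form of $\mathcal T(t)$ gives
\begin{equation}\label{escape}
\lim_{t\to+\infty}\int_0^{\Lambda t^{9/10}}|\psi(t)-b(t)|^2dr=0\qquad\text{for every }\Lambda>0 .
\end{equation}
Our main task is to prove that $b(t)$ stays localized.

\section{A model equation on the line}\label{Se3}

If $\sigma(\xi)=\int e^{iw\xi}\nu(w)dw$, let $\|\sigma\|_*:=\|\nu\|_1$. For $\lambda$ Lipschitz and $\sigma'\in C_c^\infty(\R)$, Schur's test gives
\begin{equation}\label{comm}
\|[\lambda(x),\sigma(D)]\|,\ \|[\lambda(D),\sigma(x)]\|\le\|\lambda'\|_\infty\|\sigma'\|_* .
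\end{equation}
We call $f_0\in L^2(\R)$ an {\em $(R,k)$-packet} if
\[
\supp\widehat f_0\subset[-4k,4k],\qquad\|f_0\|+k\|\dist(\cdot,[R,AR])f_0\|\le1 .
\]
Suppose that $\supp h\subset[R,AR]$ and that $\sigma$ is smooth and supported in $[-4,4]$. Then, by \eqref{comm}, $\sigma(D/k)h$ is $C_\sigma\|h\|$ times an $(R,k)$-packet.

Fix $t_0\ge0$, a large $R$, a number $k\ge k_R$ and an $(R,k)$-packet $f_0$. We use the variables
\[
x=kr,\qquad\tau=k^2(t-t_0)\ge0,\qquad L=kR,\qquad\ell=L+\tau,\qquad y=x/\ell,
\]
and rescale functions unitarily. Then $f_0$ becomes an $(L,1)$-packet. We remove the region near the origin by setting
\[
\tF:=k^{-3}\theta(8y)F,\qquad\tg:=k^{-2}\theta(8y)g,\qquad\tP(\tau,x):=\int_x^{+\infty}\tF(\tau,x')dx' .
\]
Note that $\tP+\tg=k^{-2}W$ for $y\ge1/4$. Let $f$ solve
\begin{equation}\label{model}
if_\tau+f_{xx}=(\tP+\tg)f\quad\text{on }\R,\qquad f(0)=f_0 .
\end{equation}

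Lemma \ref{pot} gives
\[
0\le\tF\le Ck^{-1}\ell^{-2},\qquad|\tF_x|\le Ck^{-7/5}\ell^{-13/5},\qquad\|\tg\|+k\|\tg_x\|\le Ck^{\delta-1/2}\ell^{-1-\delta}.
\]
Moreover $L\ge R^{1/3}$ and $k^{-1}\le LR^{2\alpha}\le L^{1+\delta/10}$. Therefore
\begin{equation}\label{sizes}
\int_0^\infty\|\tF\|_\infty d\tau\le CL^{\delta/10},\qquad\int_0^\infty\|\tF_x\|_\infty d\tau\le CL^{-\delta},\qquad\|\tg\|_{L^2_{\tau,x}}\le CL^{-3\delta/2},
\end{equation}
and $\|\tF\|_\infty+\|\tg_x\|\le CL^2\ell^{-1-\delta}$. The operators $\partial_x$ and $x+2i\ell\partial_x$ commute with $i\partial_\tau+\partial_x^2$. Applying them to \eqref{model}, and using $\|f\|\le1$ and $\|f\|_\infty^2\le\|f_x\|$, we obtain the rough bounds
\begin{equation}\label{rough}
\|f_x\|\le CL^4,\qquad\|(x+2i\ell\partial_x)f\|\le CL^4\ell^{1-\delta}.
\end{equation}
The density $\rho=|f|^2$ and the current $j=2\operatorname{Im}(\bar ff_x)$ satisfy
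\begin{equation}\label{laws}
\rho_\tau+j_x=0,\qquad j_\tau+(4|f_x|^2-\rho_{xx})_x=2\rho(\tF-\tg_x).
\end{equation}
The integrated identities below involve only first derivatives of $f$ and of the potential, and are justified by regularization.

We write $\langle\sigma(D)\rangle:=\langle f(\tau),\sigma(D)f(\tau)\rangle$ and, for $T<+\infty$,
\[
X:=\sup_{0\le\tau\le T}\langle|D|\rangle,\qquad B^2:=\sup_{w\in\R}\int_0^T\big\|\partial_x\big(\bar f\,f(\cdot+w)\big)\big\|^2d\tau,\qquad Z:=\int_0^T\|\tF\|_\infty d\tau .
\]
These quantities are finite by \eqref{rough}.

\begin{lem}\label{fourier}
Let $\vartheta\in C_c^\infty(\R;[0,1])$, $\sigma(\xi):=\int_\xi^\infty\vartheta^2$ and $\kappa\ge0$. Then
\[
\frac d{d\tau}\langle\sigma(D-\kappa\tau)\rangle=\int(\kappa-\tF)\,|\vartheta(D-\kappa\tau)f|^2dx+e_1(\tau),
\]
where
\[
\int_0^T|e_1|d\tau\le C\|\vartheta^2\|_*L^{-3\delta/2}B+C\big(\|\vartheta'\|_*+\|(\vartheta^2)'\|_*\big)L^{-\delta}.
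\]
\end{lem}

\begin{proof}
Write $\sigma'(\xi-\kappa\tau)=\int e^{iw\xi}\nu_\tau(w)dw$, and note that $|\nu_\tau|$ does not depend on $\tau$. For a potential $H$,
\[
i[H,\sigma(D-\kappa\tau)]f(x)=-\int\nu_\tau(w)\int_0^1H_x(x+sw)\,f(x+w)\,ds\,dw .
\]
For $H=\tg$, we multiply by $\bar f(x)$ and integrate by parts in $x$. The time integral of the modulus of the result is at most $\|\vartheta^2\|_*\|\tg\|_{L^2_{\tau,x}}B$.

For $H=\tP$, we replace $\tF(x+sw)$ by $\tF(x)$. This produces $-\tF\vartheta^2(D-\kappa\tau)$, with an error of norm at most $\|\tF_x\|_\infty\|(\vartheta^2)'\|_*$. We then move one factor $\vartheta(D-\kappa\tau)$ to the left by \eqref{comm}, and conclude by \eqref{sizes}.
\end{proof}

The next lemma is the key estimate. It applies on time intervals on which the potential is not a small perturbation in $L^2$.

\begin{lem}\label{momentum}
For every $T>0$,
\begin{equation}\label{XB}
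X+B^2\le C(1+Z)\le CL^{\delta/10}.
\end{equation}
If moreover $\supp\widehat f_0\subset[1,4]$ in the rescaled variables, then
\begin{equation}\label{forward}
\big\langle(\tfrac34-D)_+\big\rangle\le CL^{-\delta}\qquad\text{for all }\tau\ge0 .
\end{equation}
\end{lem}

\begin{proof}
We start from the identity of \cite{PV}. Let $f_1=f$ and $f_2=f(\cdot+w)$, and denote by $\rho_i,j_i,\tF_i,\tg_i$ the corresponding translates. Set
\[
n_i:=\sgn*\rho_i,\qquad\mathcal M:=\int(j_1n_2+j_2n_1)dx .
\]
We have $|n_i|\le1$, $\partial_xn_i=2\rho_i$ and $\partial_\tau n_i=-2j_i$. Hence, by \eqref{laws},
\[
\mathcal M'=8\|\partial_x(\bar f_1f_2)\|^2+2\int(n_2\rho_1\tF_1+n_1\rho_2\tF_2)dx+2\int\big(\tg_1(n_2\rho_1)_x+\tg_2(n_1\rho_2)_x\big)dx .
\]
The Gagliardo-Nirenberg inequality $\|\rho\|_4^2\le C\|\rho\|_1\|\rho_x\|$ gives $\|(n_2\rho_1)_x\|+\|(n_1\rho_2)_x\|\le C\|\rho_x\|$.

To bound $\mathcal M$, put $G(x,x')=f_1(x)\bar f_2(x')$. Then
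\[
\mathcal M=2\langle G,\sgn(x-x')(D_x+D_{x'})G\rangle .
\]
The two operators commute, so $|\mathcal M|\le2\langle G,|D_x+D_{x'}|G\rangle\le4X$. Integrating $\mathcal M'$ and taking the supremum in $w$, we find $8B^2\le8X+4Z+CB$, whence
\begin{equation}\label{B}
B^2\le C(1+X+Z).
\end{equation}

Next we use Lemma \ref{fourier} with $\kappa=0$ and $\vartheta(\xi)=\theta(5-4\xi)\,\theta(3+L^{-9}\xi)$. This function equals $1$ on $[-L^9,3/4]$ and vanishes outside $[-2L^9,1]$. We have $\|\vartheta'\|_*+\|(\vartheta^2)'\|_*\le C$. The Fourier transform of $\vartheta^2$ is bounded by $C\min\{L^9,|w|^{-1},|w|^{-2}\}$, so $\|\vartheta^2\|_*\le C\log L$. Furthermore,
\[
(\tfrac34-\xi)_+\le\sigma(\xi)+L^{-9}\xi^2,\qquad\sigma(\xi)\le(1-\xi)_+ .
\]
Since $\tF\ge0$, Lemma \ref{fourier} and \eqref{rough} give, on $[0,T]$,
\begin{equation}\label{neg}
\big\langle(\tfrac34-D)_+\big\rangle\le\langle f_0,(1-D)_+f_0\rangle+CL^{-3\delta/2}B\log L+CL^{-\delta}.
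\end{equation}
On the other hand, $\frac d{d\tau}\langle D\rangle=\int(\tF\rho+\tg\rho_x)dx$, so $\langle D\rangle\le4+Z+CB$. As $|\xi|\le\xi+2(\frac34-\xi)_+$, we obtain $X\le C(1+Z+B)$. Together with \eqref{B} this proves \eqref{XB}. Inserting \eqref{XB} in \eqref{neg} proves \eqref{forward}.
\end{proof}

We record two more tools. The first is a Morawetz identity. If $\chi'\in C_c^\infty(\R)$, then \eqref{laws} gives
\begin{equation}\label{mor}
\frac d{d\tau}\int\chi(y)j\,dx=\frac1\ell\int\chi'(y)\big(4|f_x|^2-yj\big)dx+2\int\chi(y)\tF\rho\,dx+e_2(\tau),
\end{equation}
where $e_2=-\ell^{-3}\int\chi'''(y)\rho\,dx+2\int\tg\,(\chi(y)\rho)_xdx$. By \eqref{sizes}, \eqref{XB} and $\|\rho\|\le C(1+\|\rho_x\|)$, we have $\int_0^\infty|e_2|d\tau\le C_\chi L^{-\delta}$. Note also that
\begin{equation}\label{sq}
4|f_x|^2-yj\ge3|f_x|^2-y^2\rho .
\end{equation}

The second tool compares \eqref{model} with \eqref{lin}. Let $\omega:\R\to[0,1]$ satisfy $\omega'\in C_c^\infty$, $\omega=0$ on $(-\infty,\frac14]$ and $\omega=1$ on $[\frac12,A+1]$. Then $\omega(y)f$ solves the rescaled equation \eqref{lin} with the source
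\[
e_\omega:=\ell^{-1}\omega'(y)(2f_x-iyf)+\ell^{-2}\omega''(y)f,
\]
while $(1-\omega(y))f$ solves \eqref{model} with the source $-e_\omega$. At $\tau=0$ the latter function has norm at most $2/L$. By Duhamel's formula,
\begin{equation}\label{compare}
\|(1-\omega(y))f(\tau)\|+\|U(t,t_0)f_0-f(\tau)\|\le\frac CL+C\int_0^\tau\|e_\omega\|d\tau' .
\end{equation}

\section{Propagation of wave packets}\label{Se4}

The statements of this section are in the original variables. In the proofs we may assume that $R$ is large. The estimates for $t\le t_0$ follow from those for $t\ge t_0$ by complex conjugation and time reversal, after setting $W(t)=W(0)$ for $t<0$.

We begin with packets of momentum at least $k_R$. Here we do not use the lower bound on $F$, apart from its sign.

\begin{prop}\label{fast}
Let $t_0\ge0$, $R\ge1$ and $k\ge k_R$. Let $\supp h\subset[R,AR]$ and $\|h\|\le1$, and set $h^\pm:=\theta(\pm D/k)h$. Then, for $t\ge0$ with $\pm(t-t_0)\ge0$,
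\begin{equation}\label{fast1}
\|\one_{\{r\le R/4\}}U(t,t_0)h^\pm\|+\|\one_{\{\pm D\le k/2\}}U(t,t_0)h^\pm\|\le CR^{-\alpha}.
\end{equation}
Moreover,
\begin{equation}\label{fast2}
|\langle b(t_0),h^+\rangle|\le CR^{-\alpha}.
\end{equation}
\end{prop}

\begin{proof}
We have $h^+=\sum_{k'\in2^\N k}\beta(D/k')h$ and $\sum_{k'}(k'R)^{-\delta/5}\le CR^{-\alpha}$. So it suffices to prove both estimates, with right-hand side $CL^{-\delta/5}$, for an $(R,k)$-packet $f_0$ with $\supp\widehat f_0\subset[k,4k]$. We use the notation of Section \ref{Se3}.

\smallskip
{\em Step 1: the packet moves outwards.} The function $\lambda(\xi)=\min\{(\frac34-\xi)_+^{1/2},4(\frac34-\xi)_+\}$ is Lipschitz, and $(\frac12-\xi)_+\le\lambda^2\le(\frac34-\xi)_+$. Hence, for real $\zeta=\zeta(y)$ with $\zeta'\in C_c^\infty$, \eqref{comm} and \eqref{forward} give
\begin{equation}\label{loc}
\langle\zeta f,(\tfrac12-D)\zeta f\rangle\le\|\lambda(D)\zeta f\|^2\le C_\zeta L^{-\delta}.
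\end{equation}
Take $\zeta\in C_c^\infty(\frac12,\frac34)$ with $\int\zeta^2=1$, and $\chi(y)=\int_y^\infty\zeta^2$. Then
\[
\frac d{d\tau}\int\chi(y)\rho\,dx=\frac1\ell\langle\zeta f,(y-2D)\zeta f\rangle\le\frac{CL^{-\delta}}\ell .
\]
Initially $\int\chi\rho\le CL^{-2}$. Setting $T_*:=L^{5/\delta}$, we obtain
\begin{equation}\label{left}
\int_{y\le1/2}\rho\,dx\le CL^{-\delta}\log L\qquad\text{for }0\le\tau\le T_* .
\end{equation}

Now use \eqref{mor} with $\chi=\zeta^2$, where this time $\zeta$ is smooth and nonincreasing, equals $1$ on $(-\infty,\frac18]$, vanishes on $[\frac12,+\infty)$, and has $\zeta'<0$ on $[\frac14,\frac13]$. The quantity $\int\chi j=2\langle\zeta f,D\zeta f\rangle$ is at most $C/L$ at $\tau=0$. By \eqref{loc} it is at least $-CL^{-\delta}$ at $\tau=T_*$. Since $\chi'\le0$, we deduce from \eqref{sq}, \eqref{left} and \eqref{sizes} that
\begin{equation}\label{smooth}
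\int_0^{T_*}\frac1\ell\int_{\frac14\le y\le\frac13}(|f_x|^2+\rho)\,dx\,d\tau\le CL^{-\delta}\big(\log^2L+L^{\delta/10}\log L\big)\le CL^{-\delta/2}.
\end{equation}

\smallskip
{\em Step 2: comparison with $U$.} Choose $\omega$ equal to $1$ on $[\frac13,+\infty)$. By \eqref{smooth} and the Cauchy-Schwarz inequality,
\[
\int_0^{T_*}\|e_\omega\|d\tau\le CL^{-\delta/4}(\log L)^{1/2}.
\]
For $\tau\ge T_*$ we use $2f_x-iyf=-i\ell^{-1}(x+2i\ell\partial_x)f$ and \eqref{rough}, which give $\|e_\omega\|\le CL^4\ell^{-1-\delta}$. Altogether,
\begin{equation}\label{cook}
\int_0^\infty\|e_\omega\|d\tau\le CL^{-\delta/5}.
\end{equation}
Now \eqref{fast1} follows from \eqref{compare} and \eqref{forward}.

\smallskip
{\em Step 3: asymptotics.} We return to the variables $(t,r)$ and set $z=\omega(y)f$. We claim that $\mathcal T(t)^{-1}z(t)$ converges. This is a standard fact about time-decaying potentials (compare \cite{DG}), and constants in its proof may depend on $R,k,t_0$ and on the data.

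Let $\Phi^\sharp=k^2\tP$. Since $\|\tg\|_\infty$ is integrable in time, $f$ is asymptotic in $L^2$ to a solution of $if^\sharp_t+f^\sharp_{rr}=\Phi^\sharp f^\sharp$. Write $f^\sharp=(2it)^{-1/2}e^{ir^2/4t}v(t,r/2t)$, so that
\[
iv_t+\frac1{4t^2}v_{\xi\xi}=\Phi^\sharp(t,2t\xi)v .
\]
Let $S^\sharp(t,\xi)=\int_{t_0+1}^t\Phi^\sharp(s,2s\xi)ds$ and $w=e^{iS^\sharp}v$. As $\|\partial_r\Phi^\sharp\|_\infty=O(t^{-2})$, we have $\|S^\sharp_\xi\|_\infty=O(\log t)$. If $v(t_0+1)\in H^1$, then also $\|v_\xi\|=O(\log t)$, and so
\[
\|w\|_{H^1}=O(\log t),\qquad\|w_t\|_{H^{-1}}=O(t^{-2}\log^2t).
\]
Hence $\|w(t')-w(t)\|^2=O(t^{-1}\log^3t)$ for $t\le t'\le2t$, and $w(t)$ converges in $L^2$. By density and unitarity it converges for all $L^2$ data.

At $r=2t\xi$, the factor $\omega(y)$ tends to $\omega(2\xi/k)$, which vanishes unless $\xi>k/8$. For such $\xi$ we have $\Phi^\sharp(s,2s\xi)=\Phi(s,2s\xi)$ for large $s$, so $S(t,\xi)-S^\sharp(t,\xi)$ converges by Lemma \ref{pot}. The claim follows by dominated convergence.

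By \eqref{cook}, $z_\infty:=\lim_{t\to+\infty}U(0,t)z(t)$ exists and $\|U(t_0,0)z_\infty-f_0\|\le CL^{-\delta/5}$. The claim says that $z_\infty\in\mathcal H_\sca$. Since $b(0)\perp z_\infty$, we obtain \eqref{fast2}.
\end{proof}

We turn to slow packets. They stay in place for a long time, and the charge enclosed by them makes them outgoing.

\begin{prop}\label{slow}
Let $t_0\ge0$, $R\ge1$, and let $f_0$ be an $(R,k_R)$-packet.
\begin{enumerate}
\item[(i)] If $\Lambda>0$, $t\ge0$ and $|t-t_0|\le\Lambda R^{3/2-\alpha}$, then
\[
\|\one_{\{r\notin[R/4,4AR]\}}U(t,t_0)f_0\|\le C_\Lambda R^{-\alpha}.
\]
\item[(ii)] For every $\mu>0$ there is $\Lambda_\mu>0$ such that, with $C$ independent of $\mu$,
\[
|\langle b(t_0),f_0\rangle|\le C\sup_{0\le t-t_0\le\Lambda_\mu R^{3/2-\alpha}}\|\one_{\{m(t,\cdot)<\mu\}}U(t,t_0)f_0\|+C_\mu R^{-\alpha}.
\]
\end{enumerate}
\end{prop}

\begin{proof}
We use Section \ref{Se3} with $k=k_R$ and $T=\Lambda k^3R^2$, which corresponds to $t-t_0=\Lambda R^{3/2-\alpha}$. Then $Z\le C\Lambda$, and $T/L=\Lambda R^{-2\alpha}$, which we may assume to be at most $1$.

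(i) By \eqref{XB}, $\|f\|_{H^{1/2}}\le C_\Lambda$ on $[0,T]$. Let $\chi\ge0$ be nondecreasing, with $\chi'\in C_c^\infty$ and $\chi'=1$ on $[\frac14,2A]$. Multiplication by $\chi(y)$ is uniformly bounded on $H^{1/2}$, so $|\int\chi j|\le C_\Lambda$. Thus \eqref{mor} and \eqref{sq} give
\[
\int_0^T\frac1\ell\int_{\frac14\le y\le2A}(|f_x|^2+\rho)\,dx\,d\tau\le C_\Lambda .
\]
Choose $\omega$ supported in $[\frac14,2A]$. Then
\begin{equation}\label{cook2}
\int_0^T\|e_\omega\|d\tau\le C_\Lambda(T/L)^{1/2}\le C_\Lambda R^{-\alpha}.
\end{equation}
On the support of $\omega(y)$ we have $R/4\le r\le4AR$, so (i) follows from \eqref{compare}.

(ii) Define $\kappa$ by $2\kappa=c_0\mu k^{-3}(4AR)^{-2}$, and $\Lambda=\Lambda_\mu$ by $\kappa T=14$. Set
\[
\lambda:=\min\{1,(2-\tF/\kappa)_+\}.
\]
Then $\kappa-\tF\le\kappa\lambda^2$ and $\|\lambda_x\|_\infty\le\|\tF_x\|_\infty/\kappa$. By Lemma \ref{pot}, $\lambda$ vanishes at the points of $\supp\omega(y)$ where $m\ge\mu$.

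Apply Lemma \ref{fourier} with $\vartheta\in C_c^\infty(-6,-4)$ and $\int\vartheta^2=1$. By \eqref{comm},
\[
\int(\kappa-\tF)|\vartheta(D-\kappa\tau)f|^2dx\le\kappa\|\lambda\vartheta(D-\kappa\tau)f\|^2\le2\kappa\|\lambda f\|^2+C\|\tF_x\|_\infty .
\]
Moreover $\sigma(D)f_0=0$, and $\sigma(\xi-14)=1$ for $\xi\le8$. Therefore
\[
\|\one_{\{D\le8\}}f(T)\|^2\le28\sup_{[0,T]}\|\lambda f\|^2+CL^{-\delta}.
\]
Let $s_\mu$ be the supremum in the statement. By \eqref{compare} and \eqref{cook2}, $\|\lambda f\|\le s_\mu+C_\mu R^{-\alpha}$. Hence, in the original variables and at the final time $t_1=t_0+T/k^2$,
\[
\|U(t_1,t_0)f_0-\theta(D/4k_R)z\|\le Cs_\mu+C_\mu R^{-\alpha},\qquad z:=\omega(y)f(T).
\]
We split $z$ into two functions supported in $[R/4,AR/4]$ and $[4R,4AR]$. Since $4k_R\ge k_{R/4}$, \eqref{fast2} gives $|\langle b(t_1),\theta(D/4k_R)z\rangle|\le CR^{-\alpha}$. This proves (ii), because $\langle b(t_0),f_0\rangle=\langle b(t_1),U(t_1,t_0)f_0\rangle$.
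\end{proof}

\section{The resolution result}\label{Se5}

Define the exterior charge of $b$ and its slow part at distance $R$ by
\[
\cN(t,R):=\int_R^\infty|b(t)|^2dr,\qquad b_R(t):=\big(1-\theta(D/k_R)-\theta(-D/k_R)\big)\beta(r/R)\,b(t).
\]
Each $b_R(t)$ is a bounded multiple of an $(R,k_R)$-packet.

\begin{lem}\label{persist}
As $R_1\to+\infty$, uniformly in $t\ge0$,
\begin{equation}\label{onlyslow}
\theta(r/R_1)b(t)=\sum_{R\in2^\N R_1}b_R(t)+o(1)\qquad\text{in }L^2 .
\end{equation}
For fixed $\Lambda>0$, as $R\to+\infty$, uniformly in $t,s\ge0$ with $|t-s|\le\Lambda R^{3/2-\alpha}$,
\begin{equation}\label{stay}
\cN(t,8R)\le\cN(s,R)+o(1).
\end{equation}
In particular $\cN(t,t^{9/10})\to0$ as $t\to+\infty$.
\end{lem}

\begin{proof}
Let $\Pi^\pm:=\sum_{R\in2^\N R_1}\theta(\pm D/k_R)\beta(r/R)$. By \eqref{comm}, up to an operator of norm $CR^{-1/3}$, each summand is self-adjoint and maps into $L^2(R/2,8R)$. Hence the series converges strongly, $\|\Pi^\pm\|\le C$, and $\|\Pi^\pm-(\Pi^\pm)^*\|\le CR_1^{-1/3}$. For $\|h\|\le1$, Proposition \ref{fast} gives $|\langle b(t),\Pi^+h\rangle|\le CR_1^{-\alpha}$ and
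\[
|\langle b(t),\Pi^-h\rangle|=|\langle b(0),U(0,t)\Pi^-h\rangle|\le C\cN(0,R_1/4)^{1/2}+CR_1^{-\alpha}.
\]
Thus $\Pi^\pm b(t)=o(1)$, which is \eqref{onlyslow}.

Let $h=\theta(r/4R)b(t)$. By \eqref{onlyslow} and Proposition \ref{slow}(i), $U(s,t)h$ is $o(1)$ in $L^2(0,R)$. Therefore
\[
\|h\|^2\le\langle b(t),h\rangle=\langle b(s),U(s,t)h\rangle\le\cN(s,R)^{1/2}\|h\|+o(1).
\]
Since $\cN(t,8R)\le\|h\|^2$, this proves \eqref{stay}. For the last assertion take $s=0$ and $8R=t^{9/10}$.
\end{proof}

\begin{prop}\label{tight}
We have $\sup_{t\ge0}\cN(t,R)\to0$ as $R\to+\infty$.
\end{prop}

\begin{proof}
{\em Step 1: the charge of $b$ does not split.} We claim that there are no $\mu>0$ and $t_n,R_n\to+\infty$ with
\begin{equation}\label{dich}
\int_0^{R_n}|b(t_n)|^2dr\ge2\mu\qquad\text{and}\qquad\cN(t_n,64R_n)\ge2\mu .
\end{equation}
Assume \eqref{dich}. Let $32R_n\le R\le t_n^{9/10}$ and $0\le t-t_n\le\Lambda_\mu R^{3/2-\alpha}$. By \eqref{stay},
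\[
\cN(t,R/4)\le\cN(t_n,R_n)+o(1),
\]
uniformly in $R$ and $t$ as $n\to+\infty$. Since $\|b(t)\|$ is constant, $\int_0^{R/4}|b(t)|^2\ge2\mu-o(1)$. By \eqref{escape}, $m(t,R/4)\ge\mu$ for large $n$. The two parts of Proposition \ref{slow} then give
\[
|\langle b(t_n),b_R(t_n)\rangle|\le C_\mu R^{-\alpha}.
\]
Let $R_n'$ be the first element of $2^\N(32R_n)$ which is at least $t_n^{9/10}$. We sum over the elements $R<R'_n$ of this set, and use \eqref{onlyslow} with $R_1=32R_n$ and $R_1=R_n'$. The result is
\[
\cN(t_n,64R_n)\le\cN(t_n,R_n')+o(1)=o(1),
\]
which contradicts \eqref{dich}.

\smallskip
{\em Step 2: the charge of $b$ does not escape as a single shell.} Suppose that the proposition fails. Since $b$ is continuous in $L^2$, there are $\mu_0\in(0,\|b\|^2)$ and $t_n,r_n\to+\infty$ with $\cN(t_n,r_n)=\mu_0$. By Lemma \ref{persist}, $r_n\le t_n^{9/10}$ for large $n$. Step 1, used with $R_n=r_n$ and with $R_n=r_n/64$, shows that $b(t_n)$ tends to zero in $L^2$ outside $[r_n/64,64r_n]$. Put $R_n=r_n/128$. By \eqref{onlyslow},
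\[
b(t_n)=f_n+o(1),\qquad f_n:=\sum_{i=0}^{12}b_{2^iR_n}(t_n).
\]
As $A=2^{14}$, $f_n$ is a bounded multiple of an $(R_n,k_{R_n})$-packet.

Fix $\mu>0$ and let $0\le t-t_n\le\Lambda_\mu R_n^{3/2-\alpha}$. By unitarity, Proposition \ref{slow}(i) and \eqref{escape},
\[
U(t,t_n)f_n=\one_{\{r\le4AR_n\}}b(t)+o(1)=\one_{\{r\le4AR_n\}}\psi(t)+o(1),
\]
uniformly in $t$. The definition of $m$ gives $\|\one_{\{m(t,\cdot)<\mu\}}\psi(t)\|^2\le\mu$. So Proposition \ref{slow}(ii) yields
\[
\|b\|^2=\lim_n\langle b(t_n),f_n\rangle\le C\sqrt\mu .
\]
Since $\mu$ is arbitrary, this contradicts $\|b\|^2>\mu_0$.
\end{proof}

Next we identify the radiation.

\begin{lem}\label{rad}
There is $u_+\in H^1_r(\RT)$ such that $\psi_\out:=\sqrt{4\pi}\,ru_\out$ satisfies $\|\psi_\sca(t)-\psi_\out(t)\|\to0$ as $t\to+\infty$.
\end{lem}

\begin{proof}
For every $h\in L^2(\RT)$,
\begin{equation}\label{dollard}
e^{it\Delta}e^{-iS(t,-i\nabla)}h=(2it)^{-3/2}e^{i|x|^2/4t-iS(t,x/2t)}\,\widehat h(x/2t)+o(1)\qquad\text{in }L^2 .
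\end{equation}
Indeed, by density we may assume $\widehat h\in C_c^\infty(\RT\setminus\{0\})$. Then \eqref{newton} gives $|\nabla_\xi S|=O(\log t)$ on $\supp\widehat h$, and the norm of the error is
\[
\|(e^{i|x|^2/4t}-1)e^{-iS(t,-i\nabla)}h\|=O(t^{-1/2}\log t).
\]
Since $\mathcal T(t)^{-1}\psi_\sca(t)$ converges, \eqref{dollard} provides $u_+\in L^2_r(\RT)$.

By \eqref{dollard}, modified free waves tend to zero in $L^2_{\rm loc}$. By Proposition \ref{tight} they are asymptotically orthogonal to $b(t)$. Hence, if $\sigma\in C_c^\infty(\RT)$ and $0\le\sigma\le|\xi|^2$,
\[
\int\sigma|\widehat u_+|^2d\xi\le\liminf_{t\to+\infty}\int\sigma|\widehat u(t)|^2d\xi\le C .
\]
Therefore $u_+\in H^1(\RT)$.
\end{proof}

To obtain compactness in the energy norm we must exclude a transfer of energy to high frequencies. As in \cite{T04}, we follow outgoing waves into the future and incoming waves into the past.

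\begin{lem}\label{high}
We have $\sup_{t\ge0}\int_{|\xi|\ge N}|\xi|^2|\widehat u(t,\xi)|^2d\xi\to0$ as $N\to+\infty$.
\end{lem}

\begin{proof}
Let $\Psi$ be the odd extension of $\psi$. It solves \eqref{lin} on $\R$ with $W$ even, and $W\Psi$ is bounded in $H^{-1}(\R)$. For dyadic $N\ge4$ set
\[
c_N:=\|\one_{\{|D|\ge N/4\}}\psi(0)\|+\liminf_{t'\to+\infty}\|\one_{\{|D|\ge N/4\}}\psi_\out(t')\|+N^{-1-\eta/2}.
\]
Since $\psi_\out$ is bounded in $H^1(\R)$, Fatou's lemma gives $\sum_NN^2c_N^2<+\infty$. It is enough to prove $\|\beta(\pm D/N)\Psi(t)\|\le Cc_N$. By oddness, this follows from
\begin{equation}\label{goal}
|\langle\Psi(t),\beta(\pm D/N)h\rangle|\le Cc_N\qquad\text{for }\supp h\subset[0,+\infty),\ \|h\|\le1,
\end{equation}
with both signs.

Put $\varphi(s):=e^{is\partial_r^2}\beta(\pm D/N)h$ for $\pm s\ge0$, and $T:=N^{2/\alpha}$. The group velocity is at least $2N$ in modulus. So, by nonstationary phase,
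\begin{equation}\label{nonstat}
\|\varphi(s)\|_{H^1(-\infty,N|s|)}\le C(N^2|s|)^{-3}\qquad\text{for }|s|\ge N^{-1/2}.
\end{equation}
For such $s$, Lemma \ref{pot} gives $\|\theta(2r/N|s|)W\psi\|_{H^1}\le C/(N|s|)$, while $\|\varphi(s)\|_{H^{-1}}\le1/N$. Hence
\[
\Big|\frac d{ds}\langle\Psi(t+s),\varphi(s)\rangle\Big|=|\langle W\Psi(t+s),\varphi(s)\rangle|\le\frac C{N^2|s|}.
\]
For $|s|\le N^{-1/2}$ we use \eqref{short}. We find
\[
\langle\Psi(t),\varphi(0)\rangle=\langle\Psi(t+s),\varphi(s)\rangle+O(N^{-1-\eta/2})\qquad\text{for }0\le\pm s\le T,\quad t+s\ge0 .
\]

If the sign is negative and $t\le T$, the choice $s=-t$ proves \eqref{goal}. Otherwise take $s=\pm T$ and $t_0=t+s$. By \eqref{nonstat} we may replace $\Psi(t_0)$ by $\psi(t_0)$, with an error $O(N^{-2})$, and
\[
\varphi(s)=\sum_{R\in2^\N NT}\theta(\pm2D/N)\one_{[R,2R)}\varphi(s)+O(N^{-2})\qquad\text{in }L^2 .
\]
We apply Proposition \ref{fast} with $k=N/2$ to each term. It gives
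\[
\|\one_{\{|D|\le N/4\}}U(t',t_0)\varphi(s)\|\le CN^{-2}\qquad\text{for }t'\ge0,\ \pm(t'-t_0)\ge0 .
\]
For the negative sign we take $t'=0$ and obtain \eqref{goal}. For the positive sign, \eqref{fast2} gives
\[
\langle\psi(t_0),\varphi(s)\rangle=\langle\psi_\sca(t'),U(t',t_0)\varphi(s)\rangle+O(N^{-2}).
\]
We obtain \eqref{goal} from Lemma \ref{rad} by letting $t'\to+\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The curve $w(t):=u(t)-u_\out(t)$, $t\ge1$, is continuous and bounded in $H^1$. By Proposition \ref{tight}, Lemma \ref{rad} and Rellich's theorem, it is relatively compact in $L^2$. Since $|\widehat u_\out(t)|=|\widehat u_+|$, Lemma \ref{high} makes it relatively compact in $H^1$. Its limit set $\Omega$ is therefore nonempty, compact and connected, and it attracts $w(t)$.

Modified free waves converge weakly to zero and have constant $L^2$ norm, which proves the uniqueness of $u_+$. By the compactness of the radial Sobolev embedding, $u_\out(t)\to0$ in $L^p\cap L^{12/5}$. The last two terms of $I$ are continuous on this space, so the conservation laws give \eqref{split}.

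Let $w(t_n)\to v_0$, with $t_n\to+\infty$. The functions $u(t_n+\cdot)$ are uniformly bounded in $H^1$ and uniformly Lipschitz in $H^{-1}$. Along a subsequence, $u(t_n+s)\rightharpoonup v(s)$ in $H^1$ for every $s\in\R$. The convergence is strong in $L^p\cap L^{12/5}$, so $v$ is a bounded weak solution of \eqref{P} on $\R$. By uniqueness it is the solution with datum $v_0$. Since $v(s)=\lim_nw(t_n+s)\in\Omega$, the set $\Omega$ is invariant.

Finally, by \eqref{dollard} and Proposition \ref{tight}, the image of $|u(t)|^2dx$ under $x\mapsto x/2t$ converges narrowly to the sum of $|\widehat u_+|^2d\xi$ and of a point mass $\|v_0\|_2^2$ at the origin. The same holds for $(Y*|u(t)|^2)dx$. By Newton's theorem, $2t\phi_{u(t)}(2t\xi)$ is the integral of the bounded continuous function $\xi'\mapsto1/\max\{|\xi|,|\xi'|\}$ against the latter image measure. This proves \eqref{phase}.
\end{proof}

\section{The zero mass threshold}\label{Se6}

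In this section $p>10/3$, so that $\gamma:=3(p-2)/2>2$. We first recall the usual virial obstruction.

\begin{lem}\label{virial}
If a global solution $v$ has a relatively compact orbit in $H^1(\RT)$, then $P$ vanishes at some point of the closure of the orbit.
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty(\RT)$ equal $|x|^2/2$ near the origin, and let $\chi_R=R^2\chi(\cdot/R)$. The localized virial identity gives
\[
\frac d{dt}\operatorname{Im}\int\bar v\,\nabla v\cdot\nabla\chi_R\,dx=2P(v)+o(1)\qquad\text{as }R\to+\infty .
\]
The error is uniform in $t$ by compactness; for the nonlocal term we use
\[
|(\nabla\chi_R(x)-\nabla\chi_R(x'))\cdot\nabla\K(x-x')|\le C/|x-x'| .
\]
For fixed $R$ the differentiated quantity is bounded. So $P(v(t))$ cannot keep one sign and stay away from zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{threshold}]
For $a>0$, with $r=|x|$,
\[
\K_1=\K-\frac{e^{-r/a}}a=\frac{1-(1+r/a)e^{-r/a}}r,
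\]
and $\K_1=\K$ for $a=0$. In both cases $0\le\K_1\le\K$, the function $r^2\K_1$ is increasing, and $\K-\K_1/\gamma$ is decreasing. Set
\[
G(v):=I(v)-\frac1\gamma P(v)=\Big(\frac12-\frac1\gamma\Big)\|\nabla v\|_2^2+\frac{q^2}4\int_\RT\Big(\big(\K-\tfrac1\gamma\K_1\big)*|v|^2\Big)|v|^2dx .
\]

(ii) By the conservation laws and the definition of $d$, $P(u(t))$ never vanishes, so it keeps its sign. If it is positive, then $G(u(t))\le I(u(0))$, and $u$ is global and bounded.

Whenever $u$ is bounded for $t\ge0$, Theorem \ref{main} and Lemma \ref{virial} give $v\in\Omega$ with $P(v)=0$. By \eqref{split}, $\|v\|_2\le\|u(0)\|_2$ and $I(v)<d(\|u(0)\|_2^2)$. Thus $v=0$, and then $\Omega=\{0\}$ by \eqref{split}. This is the asserted scattering. It also implies $P(u(t))\to\|\nabla u_+\|_2^2>0$, so $u$ cannot be bounded if $P(u(0))<0$.

(i) For $v\ne0$ let $v_\lambda:=\lambda^{3/2}v(\lambda\,\cdot)$, so that $\lambda\frac d{d\lambda}I(v_\lambda)=P(v_\lambda)$. By the properties of the kernels, $G(v_\lambda)$ increases with $\lambda$, and $\lambda^{-2}P(v_\lambda)$ decreases strictly from positive values to $-\infty$. Hence $P(v_\lambda)$ has a unique zero, at which $I(v_\lambda)$ is maximal.

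Let $V_1:=\int(\K_1*v^2)v^2$ and $V_0:=\int(|\cdot|^{-1}*v^2)v^2$. Lions' inequality \cite{L} states that $\|v\|_3^3\le C\|\nabla v\|_2V_0^{1/2}$. Since $|\cdot|^{-1}-\K_1\in L^1(\RT)$,
\[
V_0\le V_1+C\|v\|_4^4\le V_1+C\|v\|_3^2\|\nabla v\|_2^2 .
\]
Therefore, first for test functions and then on $\E_r$ by density,
\begin{equation}\label{lions}
\|v\|_3^3\le C\big(\|\nabla v\|_2V_1^{1/2}+\|\nabla v\|_2^3\big).
\end{equation}
In particular $V_0$ is bounded on bounded subsets of $\E_r$, which are thus relatively compact in $L^p$ by \cite[Theorem 1.2]{R}; see also \cite[Theorem 1.3]{CDPSY}.

If $H:=\|\nabla v\|_2^2+V_1\le1$, interpolation between \eqref{lions} and the Sobolev inequality gives $\|v\|_p^p\le CH^{(2p-3)/3}$. On the other hand, $P(v)\le0$ implies $H\le C\|v\|_p^p$. Since $(2p-3)/3>1$, we conclude that $\|v\|_p\ge c>0$ whenever $v\neq0$ and $P(v)\le0$.

Let $d_0:=\inf\{G(v):v\in\E_r\setminus\{0\},\ P(v)\le0\}$. A minimizing sequence is bounded in $\E_r$. By compactness in $L^p$ and Fatou's lemma, it has a weak limit $Q\ne0$ which is a minimizer. The monotonicity of $G(Q_\lambda)$ forces $P(Q)=0$, so $I(Q)=d_0>0$.

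Let $\varphi\in C_c^\infty(\RT)$ be real and radial. For small $\eps$, choose $\lambda_\eps$ with $P((Q+\eps\varphi)_{\lambda_\eps})=0$. Then $\lambda_\eps\to1$ and
\[
0\le I\big((Q+\eps\varphi)_{\lambda_\eps}\big)-I(Q_{\lambda_\eps})=\eps I'(Q)[\varphi]+o(\eps).
\]
Hence $Q$ solves \eqref{P0}.

We now show that every nontrivial solution $v\in\E_r$ has finite charge; for $a=0$ this is in \cite{IR,BJL}. From $\int\phi_vv^2<+\infty$ we get $\int_{|x|<r}v^2\le Cr^{1/2}$ for $r\ge1$. The one-dimensional Sobolev inequality on $(r,2r)$ then gives $|v(r)|\le Cr^{-7/8}$. Thus $|v|^{p-2}\le Cr^{-7/6}$, whereas $\phi_v\ge c/r$. By Kato's inequality, $\Delta|v|\ge c'|v|/r$ for large $r$, and the maximum principle yields $|v|\le Cr^{-2}$.

So $v$ is a static $H^1$ solution of \eqref{P}. By Lemma \ref{virial}, $P(v)=0$, whence $I(v)=G(v)\ge d_0$. This shows that $Q$ has least energy. Finally, if $v\in H^1_r\setminus\{0\}$ and $P(v)=0$, then $P(|v|)\le0$ and $I(v)=G(v)\ge G(|v|)\ge d_0$. Hence $d(c)\ge d_0$, with equality as soon as $Q$ is admissible.
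\end{proof}

\begin{rem}
For $a>0$ the last term in \eqref{lions} cannot be dropped, even if $\K_1$ is replaced by $\K$. Indeed $\K$ is bounded, so for $v(\lambda\,\cdot)$ the left-hand side has order $\lambda^{-3}$ as $\lambda\to+\infty$, while the first term on the right is $O(\lambda^{-7/2})$. The same term is therefore needed in \cite[Proposition 4.4]{CDPSY}, which we have not used.
\end{rem}

\end{document}
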